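\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathbf{M}}
\newcommand{\qq}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Fill}{FillVol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

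\title{The Hemisphere Bound\\ for Fillings of Convex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every positively curved Riemannian $2$-sphere bounds, without shortcuts, a
Riemannian ball whose volume is at most that of the round hemisphere with the
same boundary area. Lipschitz maps from the sphere into any Banach space extend
to this ball with the same Lipschitz constant.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Gro}, Gromov proves that every closed oriented Riemannian $n$-manifold
satisfies
\[
\Fill(M)\le C_n\Vol(M)^{(n+1)/n}.
\]
Here $\Fill(M)$ is the infimal volume of a filling of $M$ that creates no
shortcuts between points of $M$. Wenger \cite{Wen} proves the corresponding
inequality for integral cycles in Banach spaces. Together with Lipschitz
extension properties, such inequalities are the basis for approximating integral
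currents by Lipschitz chains, see \cite{Gol} and \cite{BWY}.

For cycles in Euclidean space the best constant is due to Almgren \cite{Alm}. It
was recently shown to persist in CAT(0) spaces \cite{OAI,Lyt}. A flat ball does
create shortcuts, however, and the natural model for Gromov's inequality is the
round hemisphere. For closed curves the hemisphere bound holds in every Banach
space, by a theorem of Creutz \cite{Cre}. For surfaces it reads
\begin{equation}\label{eq:hemi}
\Fill(M)\le \pi^2\Big(\frac{\Area(M)}{4\pi}\Big)^{3/2}
=\frac{\sqrt\pi}{8}\Area(M)^{3/2}.
\end{equation}

In this paper we prove \eqref{eq:hemi} for all $2$-spheres of non-negative
curvature. The notions we use are collected in Section~\ref{sec:prelim}.

\medskip
We first recall what an elementary construction gives. Half of the spherical
suspension of $M$ with radius $\diam(M)/\pi$ has no shortcuts and has volume
$\frac14\diam(M)\Area(M)$. This proves \eqref{eq:hemi} when
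$\diam(M)^2\le\frac\pi4\Area(M)$, a condition that already fails for slightly
elongated ellipsoids. In the opposite direction, Croke \cite{Cro} shows that the
hemisphere bound holds for every filling all of whose geodesics are minimizing
and reach the boundary. Such a filling need not exist. We are not aware of an
earlier proof of \eqref{eq:hemi} even for all metrics close to the round one.

The difficulty is that the hemisphere has no slack. Each of its points lies, in
each direction, on a shortest path between two antipodal boundary points. A
filling of a perturbed sphere has to respect all of these paths at once. We
obtain one by solving an elliptic system.

\begin{definition}
A \emph{static filling} of a closed Riemannian surface $(M,g)$ is a compact
connected smooth Riemannian $3$-manifold $(W,\hat g)$ with boundary $(M,g)$,
together with a smooth function $\ph$ on $W$ that is positive in the interior,
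vanishes on $M$, and satisfies
\begin{equation}\label{eq:static}
\ph\Ric+2\nabla^2\ph=0,\qquad \ph\Delta\ph=3\big(|\nabla\ph|^2-1\big).
\end{equation}
\end{definition}

These equations say that $\ph^{-2}(-d\tau^2+\hat g)$ is a static Einstein metric
with negative cosmological constant, and $\hat g$ is known as its optical
metric. The hemisphere corresponds to anti-de Sitter space. By a theorem of
Anderson, Chru\'sciel and Delay \cite{ACD}, every positively curved $2$-sphere has
a static filling. This is the one deep result that we quote, see
Theorem~\ref{thm:acd}.

We then have to show that a static filling has no shortcuts and has small
volume. The first point follows from an extension property.

\begin{proposition}[Extension]\label{prop:ext}
Let $W$ be a static filling of a closed connected surface $M$ of non-negative
curvature, and let $X$ be a Banach space. Then every $1$-Lipschitz map $M\to X$
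extends to a $1$-Lipschitz map $W\to X$. In particular $d_W=d_M$ on $M\times M$.
\end{proposition}

The absence of shortcuts is a form of the time delay theorem of Gao and Wald
\cite{GW}. The first equation in \eqref{eq:static} is also the equality case of
Wylie's curvature-dimension condition CD$(0,1)$ \cite{Wyl}, see \cite{BF} for this
point of view.

The main part of the paper is the volume estimate. It starts from a minimum
principle for sectional curvature.

\begin{proposition}[Curvature]\label{prop:curv}
Let $W$ be a static filling of a closed surface with Gauss curvature
$K\ge\kappa$, where $\kappa\in\R$. Then all sectional curvatures of $W$ are at
least $\kappa$.
\end{proposition}

The analogous statement for scalar curvature is known \cite{HW}, and goes back
to an identity used in \cite{BGH}. The stronger statement implies that $\ph$ is
strictly concave when $\kappa>0$, so that its level sets are convex spheres. We
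estimate their total mean curvature from both sides. The lower bound combines
the Gauss--Bonnet theorem with the argument of the almost-Schur lemma of
De~Lellis and Topping \cite{DT}. The upper bound is a case of the Minkowski
inequality of Xia \cite{Xia} and Li--Xia \cite{LX}. Both are equalities on the
hemisphere. Comparing them eliminates the mean curvature and leaves a
differential inequality for the flux of $\ph$, which yields our main result.

\begin{theorem}[Hemisphere Bound]\label{thm:main}
Let $(M,g)$ be a smooth Riemannian $2$-sphere of positive curvature. Then $M$ is
the totally geodesic boundary of a Riemannian $3$-ball $W$ of positive sectional
curvature such that
\begin{itemize}
\item[(1)] $d_W(x,y)=d_M(x,y)$ for all $x,y\in M$;
\item[(2)] every $1$-Lipschitz map from $M$ into a Banach space has a
$1$-Lipschitz extension to $W$;
\item[(3)] $\Vol(W)\le\frac{\sqrt\pi}{8}\Area(M)^{3/2}$, and the inequality is
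strict unless $g$ is round.
\end{itemize}
\end{theorem}

By approximation, \eqref{eq:hemi} holds for all $2$-spheres with $K\ge0$. We also
obtain fillings by Lipschitz chains, with the same constant, for the images of
arbitrary convex surfaces in Banach spaces (see Corollary~\ref{cor:convex}).

Two things are not proved here. First, we do not obtain \eqref{eq:hemi} for
surfaces with regions of negative curvature or of higher genus, and
Example~\ref{ex:soliton} shows that static fillings cannot give it for all
surfaces. Second, equality holds in \eqref{eq:hemi} for the round sphere if and
only if Gromov's filling volume conjecture \cite{Gro} holds for $S^2$, and we do
not address that conjecture. Independently of it, the constant in
\eqref{eq:hemi} is within a factor $1.45$ of the best one
(Example~\ref{ex:lower}).

\section{Preliminaries}\label{sec:prelim}

Riemannian manifolds and convex surfaces carry their length metrics. We write
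$\Delta=\tr\nabla^2$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and we
identify symmetric $2$-tensors with endomorphisms.

\subsection{Filling Volume and Lipschitz Chains}

Let $M$ be a closed oriented Riemannian surface. A compact oriented Riemannian
$3$-manifold $W$ whose boundary is identified with $M$ has \emph{no shortcuts} if
$d_W\ge d_M$ on $M\times M$. The \emph{filling volume} $\Fill(M)$ is the infimum
of $\Vol(W)$ over all such $W$. It is monotone in the metric of $M$.

We use metric currents in the sense of \cite{AK}. A compact oriented Riemannian
manifold $W$ defines an integral current $\qq W$ with mass $\M(\qq W)=\Vol(W)$
and boundary $\qq{\partial W}$. If $F\colon W\to X$ is a $1$-Lipschitz map into a
Banach space, then
\begin{equation}\label{eq:push}
\partial F_\#\qq W=F_\#\qq{\partial W},\qquad \M(F_\#\qq W)\le\Vol(W).
\end{equation}
Triangulating $W$ shows that $F_\#\qq W$ is a \emph{Lipschitz chain}, that is, a
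finite sum of Lipschitz images of oriented simplices.

\subsection{Existence of Static Fillings}

We need the following case of the existence theorem of \cite{ACD} for strictly
static vacuum metrics with conformal infinity of positive scalar curvature. For
smoothness at the boundary see also \cite{CDLS}.

\begin{theorem}[Anderson--Chru\'sciel--Delay]\label{thm:acd}
Let $g$ be a smooth metric of positive curvature on $S^2$. Then there are a
complete metric $g_+$ and a function $V>0$ on the open $3$-ball such that the
Lorentzian metric $\mathbf g=-V^2d\tau^2+g_+$ satisfies
$\Ric(\mathbf g)=-3\mathbf g$ and is smoothly conformally compact, with conformal
infinity $[-d\tau^2+g]$.
\end{theorem}

The last condition means the following. For a smooth boundary defining function
$\rho$ on the closed ball $W$, both $\rho^2g_+$ and $\rho V$ extend smoothly to
$W$, as a metric and a positive function, and $V^{-2}g_+$ restricts to $g$ on the
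boundary.

Put $\ph=1/V$ and $\hat g=\ph^2g_+$. Both are smooth on $W$, and
$\mathbf g=\ph^{-2}(-d\tau^2+\hat g)$. With all operators taken in $\hat g$, the
formula for a conformal change in dimension four gives
\[
\Ric(\mathbf g)=\Ric+2\frac{\nabla^2\ph}{\ph}
+\Big(\frac{\Delta\ph}{\ph}-3\frac{|\nabla\ph|^2}{\ph^2}\Big)(-d\tau^2+\hat g).
\]
The $d\tau^2$-component of the Einstein equation is therefore the second equation
in \eqref{eq:static}, and the remaining components give the first. So $(S^2,g)$
has a static filling.

For the round sphere of radius $r$ one can take the hemisphere, with
$\ph=r\sin(s/r)$, where $s$ is the distance to the boundary. Its volume is
$\pi^2r^3$.

\subsection{Curvature Identities}

Let $(W,\hat g,\ph)$ be a static filling of $(M,g)$. We set
\[
P=\tfrac16\Scal,\qquad B=\Ric-2P\hat g,\qquad w=|\nabla\ph|,
\]
so that $B$ is trace-free. Since $W$ has dimension three,
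\begin{equation}\label{eq:riem}
R(X,Y)U=\ip{SY}{U}X+\ip YU SX-\ip{SX}{U}Y-\ip XU SY,
\qquad S=B+\tfrac12P\hat g.
\end{equation}
In particular, the plane orthogonal to a unit vector $v$ has sectional curvature
$P-B(v,v)$. The equations \eqref{eq:static} give
\begin{equation}\label{eq:basic}
\nabla^2\ph=-\tfrac12\ph B-\ph P\hat g,\qquad
\Delta\ph=-3\ph P,\qquad w^2=1-\ph^2P.
\end{equation}

\begin{lemma}\label{lem:id}
In the interior of $W$, the trace-free tensor $Z=B/\ph$ is Codazzi, that is,
$\nabla Z$ is totally symmetric. Moreover
\[
\nabla P=Z\nabla\ph,\qquad \Delta P=-\tfrac12|B|^2.
\]
The boundary $M$ is totally geodesic, and on it $w=1$, $B=0$ and $P=K$.
\end{lemma}

\begin{proof}
Differentiating $w^2=1-\ph^2P$ and inserting the formula for $\nabla^2\ph$ gives
$B\nabla\ph=\ph\nabla P$. Hence \eqref{eq:riem} becomes
\[
R(X,Y)\nabla\ph=Y(\ph P)X-X(\ph P)Y+Y(\ph)BX-X(\ph)BY.
\]
For an endomorphism field $A$ write
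$d^\nabla A(X,Y)=(\nabla_XA)Y-(\nabla_YA)X$. The left-hand side above equals
$d^\nabla(\nabla^2\ph)(X,Y)$, which by \eqref{eq:basic} is
\[
Y(\ph P)X-X(\ph P)Y+\tfrac12\big(Y(\ph)BX-X(\ph)BY\big)
-\tfrac12\ph\, d^\nabla B(X,Y).
\]
Comparing the two expressions, we find
\begin{equation}\label{eq:cod}
\ph\,d^\nabla B(X,Y)=X(\ph)BY-Y(\ph)BX.
\end{equation}
This says that $d^\nabla Z=0$. As $Z$ is trace-free, it follows that $\dv Z=0$,
and so
\[
\Delta P=\dv(Z\nabla\ph)=\ip{Z}{\nabla^2\ph}=-\tfrac12|B|^2.
\]

On $M$ we have $w=1$ and $\nabla^2\ph=0$ by \eqref{eq:basic}, so $M$ is totally
geodesic. Also $B\nabla\ph=0$ on $M$, and \eqref{eq:cod} with $X=\nabla\ph$ gives
$BY=0$ for $Y$ tangent to $M$. Thus $B=0$ on $M$, and the Gauss equation gives
$P=K$.
\end{proof}

\subsection{A Weighted Laplacian}

In the interior of $W$ we use the operator
\[
Lu=\ph^2\dv(\ph^{-2}\nabla u)=\Delta u-2q,\qquad
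q=q(u)=\frac{\ip{\nabla\ph}{\nabla u}}{\ph}.
\]
By \eqref{eq:static} we have
$\Ric+\nabla^2(2\log\ph)=-2\ph^{-2}d\ph\otimes d\ph$. The weighted Bochner formula
therefore reads
\begin{equation}\label{eq:boch}
\tfrac12L|\nabla u|^2=|\nabla^2u|^2-2q^2+\ip{\nabla Lu}{\nabla u}.
\end{equation}
From \eqref{eq:static} and \eqref{eq:basic} we also obtain
\begin{equation}\label{eq:div}
L(\ph^2)=-2-4\ph^2P,\qquad \dv(\ph^{-3}\nabla\ph)=-3\ph^{-4}.
\end{equation}
We write $\Omega_t=\{\ph\ge t\}$ and $\Sigma_t=\{\ph=t\}$. Since $w=1$ on $M$, all
small $t>0$ are regular values of $\ph$.

\section{Lipschitz Extensions}

We extend functions by solving $Lu=0$. The extension is linear, which is why it
applies to maps into any Banach space.

\begin{lemma}\label{lem:grad}
Let $\delta>0$ be a regular value of $\ph$, and let $u$ be a smooth solution of
$Lu=0$ on $\Omega_\delta$. Then $|\nabla u|$ attains its maximum on
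$\Sigma_\delta$.
\end{lemma}

\begin{proof}
Put $G=\frac12|\nabla u|^2$, and on the set where $\nabla u\neq0$ put
\[
\alpha=\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}
=\frac{\ip{\nabla G}{\nabla u}}{|\nabla u|^2}.
\]
As $\Delta u=2q$, the restriction of $\nabla^2u$ to the plane orthogonal to
$\nabla u$ has trace $2q-\alpha$. Hence
\[
|\nabla^2u|^2\ge\tfrac12(2q-\alpha)^2\ge2q^2-2q\alpha.
\]
By \eqref{eq:boch},
\[
LG+\ip{Y}{\nabla G}\ge0,\qquad Y=\frac{2q\nabla u}{|\nabla u|^2}.
\]
Since $|Y|\le2w/\delta$, the maximum principle applies on $\{G>0\}$ and proves
the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By Lemma~\ref{lem:id}, $P$ is superharmonic and equals $K\ge0$ on $M$. So $P\ge0$,
and \eqref{eq:basic} and \eqref{eq:div} give $w\le1$ and $L(\ph^2)\le-2$.

Let $f\in C^\infty(M)$. Choose a smooth extension $\tilde f$ to $W$ with vanishing
normal derivative along $M$. Then $q(\tilde f)$ is bounded, so
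$|L\tilde f|\le2C$ for some constant $C$. For small $\delta>0$ let $u_\delta$ solve
$Lu_\delta=0$ on $\Omega_\delta$ with $u_\delta=\tilde f$ on $\Sigma_\delta$. The
maximum principle gives
\[
|u_\delta-\tilde f|\le C(\ph^2-\delta^2)\quad\text{on }\Omega_\delta,
\]
and hence $|\nabla(u_\delta-\tilde f)|\le2C\delta$ on $\Sigma_\delta$. By
Lemma~\ref{lem:grad},
\[
\max_{\Omega_\delta}|\nabla u_\delta|
\le\max_{\Sigma_\delta}|\nabla\tilde f|+2C\delta,
\]
and the right-hand side tends to $\Lip(f)$ as $\delta\to0$. By interior elliptic
estimates, a subsequence of $u_\delta$ converges locally smoothly to a function
$u$ with
\[
Lu=0,\qquad |\nabla u|\le\Lip(f),\qquad |u-\tilde f|\le C\ph^2.
\]
Thus $u$ extends $f$ continuously and is $\Lip(f)$-Lipschitz on $W$.

By the maximum principle, $u$ is the only continuous extension of $f$ with $Lu=0$
in the interior. For each $p\in W$, the functional $f\mapsto u(p)$ is therefore
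linear and positive, and it maps $1$ to $1$. So it is given by a probability
measure $\mu_p$ on $M$, and $\mu_x=\delta_x$ for $x\in M$. We have shown that
\begin{equation}\label{eq:kr}
\Big|\int f\,d\mu_p-\int f\,d\mu_{p'}\Big|\le\Lip(f)\,d_W(p,p')
\end{equation}
for smooth $f$. By smoothing, it holds for all Lipschitz $f$.

Now let $F\colon M\to X$ be $1$-Lipschitz and set $\bar F(p)=\int F\,d\mu_p$. This
map extends $F$. Applying \eqref{eq:kr} to $\lambda\circ F$ for all
$\lambda\in X^*$ of norm one shows that $\bar F$ is $1$-Lipschitz. The choice
$F=d_M(x,\cdot)$ gives $d_M\le d_W$ on $M\times M$, and the reverse inequality is
clear.
\end{proof}

Lipschitz extensions also give lower bounds for the filling volume. The next
example uses the projection of Burago and Ivanov \cite{BI}. It is not needed for
the main theorem.

\begin{example}\label{ex:lower}
Let $W$ be a filling of the unit sphere $S^2\subset\R^3$ without shortcuts. For
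$\theta\in S^2$ and $p\in W$ put
\[
f_\theta(p)=\min_{x\in S^2}\big(d_W(p,x)+d_{S^2}(x,\theta)\big).
\]
This is a $1$-Lipschitz extension of $d_{S^2}(\cdot,\theta)$. With $d\theta$ the
uniform probability measure, define
\[
\Phi(p)=3\int\big(\tfrac\pi2-f_\theta(p)\big)\,\theta\,d\theta\in\R^3.
\]
For orthonormal bases $(v_i)$ of $T_pW$ and $(e_i)$ of $\R^3$, the Cauchy--Schwarz
inequality gives $\sum_i\ip{d\Phi(v_i)}{e_i}\le3$ for almost every $p$. So the
singular values of $d\Phi$ have sum at most $3$, and its Jacobian is at most $1$.
On $S^2$ we have $\Phi(x)=\frac{3\pi}8x$, because
$\int_0^1s\arcsin s\,ds=\frac\pi8$. Hence $\Phi(W)$ contains the ball of radius
$\frac{3\pi}8$, and
\[
\Fill(S^2)\ge\frac{9\pi^4}{128}>\frac{\pi^2}{1.45}.
\]
\end{example}

\section{The Hemisphere Bound}

We start with the minimum principle for sectional curvature. As in Andrews'
refinement \cite{And} of the maximum principle for tensors, we let the test
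vector rotate. The Codazzi equation then makes all the terms that are singular
in $\ph$ cancel.

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
For a unit vector $v$ let $\sigma(v)=P-\ph Z(v,v)=P-B(v,v)$, the sectional
curvature of $v^\perp$. This function is continuous on the unit tangent bundle of
$W$, and it equals $K$ over $M$ by Lemma~\ref{lem:id}. It therefore suffices to
show, for every small $\delta>0$, that the minimum of $\sigma$ over
$\Omega_\delta$ equals its minimum over $\Sigma_\delta$.

Since $W$ is connected and has non-empty boundary, it carries a smooth function
$x$ without critical points. For large $\lambda$, the function
$\eta=-e^{\lambda x}$ satisfies
\begin{equation}\label{eq:bar}
\Delta\eta+\ip{Y}{\nabla\eta}<0\qquad
\text{whenever }|Y|\le\tfrac2\delta\max w.
\end{equation}
We claim that for $\e>0$ the function $\sigma+\e\eta$ has no minimum over the
interior of $\Omega_\delta$. Letting $\e\to0$ then completes the proof.

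Suppose that a minimum is attained at $v_1\in T_pW$, with $\ph(p)>\delta$. Then
$v_1$ belongs to an orthonormal eigenbasis $v_1,v_2,v_3$ of $Z$ whose eigenvalues
satisfy $z_1\ge z_2,z_3$. We denote derivatives at $p$ in this basis by
subscripts, for instance $Z_{ij,k}=(\nabla_{v_k}Z)(v_i,v_j)$. Extend $v_1$ to a
unit vector field $v$ such that, at $p$,
\[
\nabla_{v_1}v=-\frac{\ph_2v_2+\ph_3v_3}{\ph},\qquad
\nabla_{v_2}v=\nabla_{v_3}v=0.
\]
With $s=P-\ph Z(v,v)$, the function $s+\e\eta$ has a local minimum at $p$. Since
$P_k=z_k\ph_k$, the vanishing of its gradient means that
\begin{equation}\label{eq:first}
\ph Z_{11,k}=(z_k-z_1)\ph_k+\e\eta_k,\qquad k=1,2,3.
\end{equation}
Using $\ip{\Delta v}{v}=-|\nabla v|^2$ and the Codazzi equation
$Z_{1j,1}=Z_{11,j}$, we obtain at $p$
\[
\Delta\big(Z(v,v)\big)=(\Delta Z)_{11}
-4\sum_{j=2}^3\frac{\ph_j}{\ph}Z_{11,j}
-2\sum_{j=2}^3(z_1-z_j)\frac{\ph_j^2}{\ph^2}.
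\]
Set $Q=\Delta P-z_1\Delta\ph-\ph(\Delta Z)_{11}$. Then
\begin{align*}
\Delta s&=Q-2\sum_{k=1}^3\ph_kZ_{11,k}+4\sum_{j=2}^3\ph_jZ_{11,j}
+2\sum_{j=2}^3(z_1-z_j)\frac{\ph_j^2}{\ph}\\
&=Q+\frac{2\e}{\ph}\big(-\ph_1\eta_1+\ph_2\eta_2+\ph_3\eta_3\big),
\end{align*}
where the second line uses \eqref{eq:first}. The last term has the form
$\e\ip Y{\nabla\eta}$ with $|Y|=2w/\ph$. By \eqref{eq:bar}, we conclude that
$\Delta(s+\e\eta)<Q$ at $p$.

It remains to compute $Q$. Let $b_i=\ph z_i$ be the eigenvalues of $B$, so that
$b_1+b_2+b_3=0$. As $Z$ is a trace-free Codazzi tensor, commuting derivatives
gives Simons' formula
\[
(\Delta Z)_{11}=K_{12}(z_1-z_2)+K_{13}(z_1-z_3),
\]
in which the sectional curvatures are $K_{12}=P-b_3$ and $K_{13}=P-b_2$. Together
with \eqref{eq:basic} and Lemma~\ref{lem:id} this yields
\[
\ph(\Delta Z)_{11}=3Pb_1+b_1^2+2b_2b_3,\qquad
-z_1\Delta\ph=3Pb_1,\qquad \Delta P=-b_1^2+b_2b_3.
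\]
Therefore
\[
Q=-2b_1^2-b_2b_3=-(b_1-b_2)(b_1-b_3)\le0.
\]
So $\Delta(s+\e\eta)<0$ at a local minimum, a contradiction.
\end{proof}

From here up to the proof of Theorem~\ref{thm:main}, $W$ is a static filling of a
$2$-sphere of positive curvature. By Proposition~\ref{prop:curv}, $W$ has positive
sectional curvature, so $\nabla^2\ph=-\frac12\ph\Ric$ is negative definite in the
interior. All critical points of $\ph$ are thus non-degenerate maxima. Since $W$ is
connected there is exactly one, and we denote its value by $T$. Hence $W$ is a
ball and $\Sigma_t$ is a sphere for $0\le t<T$.

For $0<t<T$ let $\nu=-\nabla\ph/w$ be the outer unit normal of $\Omega_t$. Let
$\II$ be the second fundamental form of $\Sigma_t$, with trace $H$ and trace-free
part $\II^\circ$. On vectors tangent to $\Sigma_t$,
\begin{equation}\label{eq:second}
\II=-\frac{\nabla^2\ph}{w}=\frac{t}{2w}\Ric>0.
\end{equation}
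By the Gauss equation, the intrinsic curvature $K_t$ of $\Sigma_t$ is positive.
We set
\[
a_k=a_k(t)=\int_{\Sigma_t}w^k.
\]
So $a_0$ is the area of $\Sigma_t$ and $a_1$ is the flux of $\ph$ through it.
Integrating \eqref{eq:div} over $\Omega_t$ gives
\begin{equation}\label{eq:flux}
a_1=3t^3\int_{\Omega_t}\ph^{-4}.
\end{equation}

We first bound the total mean curvature from below.

\begin{lemma}\label{lem:lower}
For $0<t<T$,
\[
\Big(t\int_{\Sigma_t}H+4a_1\Big)^2\ge4a_0\big(4\pi t^2+3a_0+a_2\big).
\]
\end{lemma}

\begin{proof}
Taking the trace in \eqref{eq:second} gives $2Hw/t=4P-B(\nu,\nu)$. The tangent
planes of $\Sigma_t$ therefore have sectional curvature $-3P+2Hw/t$ in $W$. Put
$h=H+4w/t$. Since $P=(1-w^2)/t^2$, the Gauss equation becomes
\begin{equation}\label{eq:gauss}
K_t=\frac{h^2}{4}-\frac{3+w^2}{t^2}-\frac12|\II^\circ|^2.
\end{equation}
For $Y$ tangent to $\Sigma_t$, the Codazzi equation and \eqref{eq:static} give
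\[
(\dv\II)(Y)-Y(H)=\Ric(Y,\nu)=-\tfrac2t\nabla^2\ph(Y,\nu)=\tfrac2tY(w).
\]
In other words, $\dv\II^\circ=\frac12dh$ on $\Sigma_t$.

We now argue as in \cite{DT}. All integrals and derivatives in the rest of the
proof are taken on $\Sigma_t$. Let $\bar h$ be the mean value of $h$, and solve
$\Delta\psi=h-\bar h$. By the Bochner formula and $K_t>0$, the trace-free Hessian
of $\psi$ satisfies
\[
\int|(\nabla^2\psi)^\circ|^2=\frac12\int(h-\bar h)^2-\int K_t|\nabla\psi|^2
\le\frac12\int(h-\bar h)^2.
\]
On the other hand,
\[
\int(h-\bar h)^2=-\int\ip{\nabla h}{\nabla\psi}
=2\int\ip{\II^\circ}{(\nabla^2\psi)^\circ}.
\]
The Cauchy--Schwarz inequality now gives
$\int(h-\bar h)^2\le2\int|\II^\circ|^2$. Integrating \eqref{eq:gauss} over the
sphere $\Sigma_t$, we obtain
\[
4\pi\le\frac{1}{4a_0}\Big(\int h\Big)^2-\frac{3a_0+a_2}{t^2}.
\]
Since $t\int h=t\int H+4a_1$, this is the assertion.
\end{proof}

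The upper bound is the Minkowski inequality of \cite{Xia,LX} for the level sets
of the static potential. We include its proof, written in the metric $\hat g$.

\begin{lemma}\label{lem:upper}
For $0<t<T$,
\[
t\int_{\Sigma_t}H+2a_1\le\frac{2a_0^2}{a_1}.
\]
\end{lemma}

\begin{proof}
Let $c=3a_0/a_1$. By \eqref{eq:flux}, the Neumann problem
\[
\dv(\ph^{-3}\nabla u)=c\,\ph^{-4}\ \text{ in }\Omega_t,\qquad
\partial_\nu u=1\ \text{ on }\Sigma_t
\]
satisfies the compatibility condition, so it has a smooth solution $u$. With
$q=q(u)$, the tensor $E=\nabla^2u-q\hat g$ has trace $\Delta u-3q=c/\ph$. Consider
the vector field
\[
\xi=\ph^{-2}\big((Lu)\nabla u-\tfrac12\nabla|\nabla u|^2\big).
\]
By \eqref{eq:boch} and $|E|^2\ge\frac13(\tr E)^2$,
\[
\ph^2\dv\xi=(\Delta u-2q)^2-|\nabla^2u|^2+2q^2=(\tr E)^2-|E|^2
\le\frac{2c^2}{3\ph^2}.
\]
Using \eqref{eq:flux} again,
\[
\int_{\Omega_t}\dv\xi\le\frac23c^2\,\frac{a_1}{3t^3}=\frac{2a_0^2}{a_1t^3}.
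\]
On $\Sigma=\Sigma_t$ we have $\partial_\nu u=1$ and $q=-w/t$. Hence
\[
t^2\ip\xi\nu=\Delta_\Sigma u+H+\frac{2w}{t}
+\II(\nabla^\Sigma u,\nabla^\Sigma u).
\]
The first term integrates to zero and the last is non-negative by
\eqref{eq:second}. The divergence theorem gives the assertion.
\end{proof}

Together, the two lemmas relate the area of a level set to its flux.

\begin{corollary}\label{cor:key}
For $0<t<T$, the ratio $z=a_0/a_1$ satisfies $a_1\,z(z^2-1)\ge4\pi t^2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:upper} and $H>0$, we have
$0<t\int_{\Sigma_t}H+4a_1\le2a_1(z^2+1)$. Insert this in Lemma~\ref{lem:lower} and
use $a_0a_2\ge a_1^2$. This gives
\[
a_1^2(z^2+1)^2\ge4\pi t^2a_1z+3a_1^2z^2+a_1^2,
\]
that is, $a_1(z^4-z^2)\ge4\pi t^2z$.
\end{proof}

We can now compare $W$ with the hemisphere.

\begin{proposition}\label{prop:vol}
Let $W$ be a static filling of a positively curved $2$-sphere $M$ of area
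$4\pi r_0^2$. Then $\max\ph\le r_0$ and $\Vol(W)\le\pi^2r_0^3$. If
$\Vol(W)=\pi^2r_0^3$, then $M$ and $W$ have constant curvature $r_0^{-2}$.
\end{proposition}

\begin{proof}
Write $F=a_1$. This function is smooth and positive on $(0,T)$. It tends to
$4\pi r_0^2$ as $t\to0$ and to $0$ as $t\to T$. Differentiating \eqref{eq:flux}
with the coarea formula, and using $a_{-1}a_1\ge a_0^2$, we get
\begin{equation}\label{eq:ode}
tF'=3F-3a_{-1}\le3F(1-z^2).
\end{equation}
On the hemisphere of radius $r>t$ the corresponding quantities are
\[
F_r(t)=4\pi r^2\Big(1-\frac{t^2}{r^2}\Big)^{3/2},\qquad
z_r(t)=\Big(1-\frac{t^2}{r^2}\Big)^{-1/2},
\]
and they satisfy
\[
F_r\,z_r(z_r^2-1)=4\pi t^2,\qquad t\,\partial_tF_r=3F_r(1-z_r^2).
\]
For fixed $t$ we have $\partial_rF_r>0$, and $F_r(t)$ runs through $(0,\infty)$ as
$r$ runs through $(t,\infty)$. So there is a smooth function $r(t)>t$ with
$F(t)=F_{r(t)}(t)$, and $r(t)\to r_0$ as $t\to0$.

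Corollary~\ref{cor:key} implies that $z>1$. Since $z(z^2-1)$ is increasing on
$(1,\infty)$, it also implies that $z\ge z_{r(t)}$. By \eqref{eq:ode} we then have
$F'\le\partial_tF_r$ at $r=r(t)$, which means that $r'(t)\le0$. It follows that
$t<r(t)\le r_0$. Thus $T\le r_0$ and $F\le F_{r_0}$ on $(0,T)$. The coarea
formula, the identity in \eqref{eq:ode} and an integration by parts give
\[
\Vol(W)=\int_0^Ta_{-1}\,dt=\frac43\int_0^TF\,dt
\le\frac43\int_0^{r_0}F_{r_0}\,dt=\pi^2r_0^3.
\]

Suppose that equality holds. Then $F=F_{r_0}$, so $z=z_{r_0}$ and equality holds
in \eqref{eq:ode}. Hence $w$ is constant on each $\Sigma_t$, with value
$1/z=(1-t^2/r_0^2)^{1/2}$. By \eqref{eq:basic}, $P=r_0^{-2}$ on $W$.
Lemma~\ref{lem:id} now gives $B=0$ and $K=r_0^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:acd}, $M$ has a static filling $W$, which is a ball. Its
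boundary is totally geodesic by Lemma~\ref{lem:id}, and its sectional curvature is
positive by Proposition~\ref{prop:curv}. Statements (1) and (2) are
Proposition~\ref{prop:ext}, and (3) is Proposition~\ref{prop:vol}.
\end{proof}

Neither strict positivity nor smoothness is needed for the resulting
inequalities.

\begin{corollary}\label{cor:convex}
\begin{itemize}
\item[(1)] Every smooth Riemannian $2$-sphere with $K\ge0$ satisfies
\eqref{eq:hemi}.
\item[(2)] Let $M$ be such a sphere, or the boundary of a compact convex subset of
$\R^3$ with non-empty interior. Let $F\colon M\to X$ be a $1$-Lipschitz map into a
Banach space. Then for every $\e>0$ there is a Lipschitz $3$-chain $C$ in $X$ with
\[
\partial C=F_\#\qq M,\qquad \M(C)\le\frac{\sqrt\pi}{8}\Area(M)^{3/2}+\e.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $(M,g)$ be smooth with $K\ge0$ and area $A$. Choose $u\ge0$ with
$\Delta u=K-4\pi/A$. For $0<s<1$, the metric $g_s=e^{2su}g\ge g$ has curvature
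\[
e^{-2su}\big((1-s)K+4\pi s/A\big)>0,
\]
and its area tends to $A$ as $s\to0$. Applying Theorem~\ref{thm:main} to $g_s$
proves (1).

In both cases of (2) there are positively curved spheres $M_j$ with
$\Area(M_j)\to\Area(M)$ and $1$-Lipschitz maps $\pi_j\colon M_j\to M$ of degree
one. For smooth $M$ we use the metrics $g_s$. For the boundary of a convex body we
approximate the body from outside by smooth bodies of positive curvature (see
\cite{Sch}) and let $\pi_j$ be the nearest point projection.
Theorem~\ref{thm:main} extends $F\circ\pi_j$ to a $1$-Lipschitz map $\bar F_j$ on a
ball $W_j$. Since $\pi_{j\#}\qq{M_j}=\qq M$, it follows from \eqref{eq:push} that
$C=\bar F_{j\#}\qq{W_j}$ has the required properties for large $j$.
\end{proof}

We close with the example announced in the introduction. It is the optical metric
of the soliton of Horowitz and Myers \cite{HM}.

\begin{example}\label{ex:soliton}
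Let $x$ and $\theta$ have period $\ell=4\pi/3$, let $0\le\ph\le1$, and put
\[
\hat g=dx^2+(1-\ph^3)\,d\theta^2+\frac{d\ph^2}{1-\ph^3}.
\]
This is a smooth metric on a solid torus and satisfies \eqref{eq:static}. It is a
static filling of the flat square torus of area $A=\ell^2$. Its volume is
\[
\ell^2=\frac{3}{4\pi}A^{3/2}>\frac{\sqrt\pi}{8}A^{3/2}.
\]
So Proposition~\ref{prop:vol} does not extend to flat tori: the term $4\pi$ that
the Gauss--Bonnet theorem contributes to Lemma~\ref{lem:lower} is essential. This
is not a counterexample to \eqref{eq:hemi}, because the product of a circle with a
$2$-dimensional hemisphere fills the same torus with volume $A^{3/2}/(2\pi)$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Alm} F. Almgren, Optimal isoperimetric inequalities,
\emph{Indiana Univ. Math. J.} \textbf{35} (1986), 451--547.
\bibitem{AK} L. Ambrosio and B. Kirchheim, Currents in metric spaces,
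\emph{Acta Math.} \textbf{185} (2000), 1--80.
\bibitem{ACD} M. T. Anderson, P. T. Chru\'sciel and E. Delay, Non-trivial, static,
geodesically complete, vacuum space-times with a negative cosmological constant,
\emph{J. High Energy Phys.} (2002), no.~10, 063.
\bibitem{And} B. Andrews, Pinching estimates and motion of hypersurfaces by
curvature functions, \emph{J. Reine Angew. Math.} \textbf{608} (2007), 17--33.
\bibitem{BWY} G. Basso, S. Wenger and R. Young, Undistorted fillings in subsets of
metric spaces, \emph{Adv. Math.} \textbf{423} (2023), 109024.
\bibitem{BF} S. Borghini and M. Fogagnolo, Comparison geometry for substatic
manifolds and a related isoperimetric inequality, preprint (2023).
\bibitem{BGH} W. Boucher, G. W. Gibbons and G. T. Horowitz, Uniqueness theorem for
anti-de Sitter spacetime, \emph{Phys. Rev. D} \textbf{30} (1984), 2447--2451.
\bibitem{BI} D. Burago and S. Ivanov, Boundary rigidity and filling volume
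minimality of metrics close to a flat one, \emph{Ann. of Math.} \textbf{171}
(2010), 1183--1211.
\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, Boundary
regularity of conformally compact Einstein metrics, \emph{J. Differential Geom.}
\textbf{69} (2005), 111--136.
\bibitem{Cre} P. Creutz, Majorization by hemispheres and quadratic isoperimetric
constants, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 1577--1596.
\bibitem{Cro} C. B. Croke, Some isoperimetric inequalities and eigenvalue
estimates, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 419--435.
\bibitem{DT} C. De Lellis and P. M. Topping, Almost-Schur lemma,
\emph{Calc. Var. Partial Differential Equations} \textbf{43} (2012), 347--354.
\bibitem{GW} S. Gao and R. M. Wald, Theorems on gravitational time delay and
related issues, \emph{Classical Quantum Gravity} \textbf{17} (2000), 4999--5008.
\bibitem{Gol} T. Goldhirsch, Lipschitz chain approximation of metric integral
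currents, arXiv:2105.03455.
\bibitem{Gro} M. Gromov, Filling Riemannian manifolds,
\emph{J. Differential Geom.} \textbf{18} (1983), 1--147.
\bibitem{HW} A. Hickling and T. Wiseman, AdS/CFT and the geometry of an energy
gap, \emph{Classical Quantum Gravity} \textbf{33} (2016), 035003.
\bibitem{HM} G. T. Horowitz and R. C. Myers, AdS/CFT correspondence and a new
positive energy conjecture for general relativity, \emph{Phys. Rev. D}
\textbf{59} (1998), 026005.
\bibitem{LX} J. Li and C. Xia, An integral formula and its applications on
sub-static manifolds, \emph{J. Differential Geom.} \textbf{113} (2019), 493--518.
\bibitem{Lyt} A. Lytchak, Euclidean filling inequalities in CAT(0) spaces,
arXiv:2611.13159.
\bibitem{OAI} OpenAI, Sharp integral fillings in CAT(0) spaces, preprint (2026),
github.com/openai/math.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
second edition, Cambridge University Press (2014).
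\bibitem{Wen} S. Wenger, Isoperimetric inequalities of Euclidean type in metric
spaces, \emph{Geom. Funct. Anal.} \textbf{15} (2005), 534--554.
\bibitem{Wyl} W. Wylie, A warped product version of the Cheeger--Gromoll splitting
theorem, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 6661--6681.
\bibitem{Xia} C. Xia, A Minkowski type inequality in space forms,
\emph{Calc. Var. Partial Differential Equations} \textbf{55} (2016), Art.~96.
\end{thebibliography}
\end{document}
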